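\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}

\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\cp{\mathcal{P}}
\newcommand\pu{\pi_{\mathrm{u}}}
\newcommand\pa{\pi^{\mathrm{pal}}}
\newcommand\Ram{\operatorname{Ram}}
\newcommand\bi{\mathbf{i}}
\newcommand\Ent{\mathbf{H}}
\newcommand\Inf{\mathbf{I}}

\begin{document}
\title{Palettes are unavoidable:\\ uniform Tur\'an problems without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform Tur\'an density of a $3$-graph $F$, introduced by Erd\H{o}s and
S\'os, is the largest density that an $F$-free $3$-graph can have on all of its
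linear-sized vertex sets. Lamaison proved that it is determined by palette
constructions, and this reduction underlies the recent solution of the
tetrahedron problem. Its proof rests on the hypergraph regularity lemma, and
gives bounds of at least wowzer type.

We prove a structure theorem for arbitrary $3$-graphs: there is always a
linear-sized vertex set whose small subgraph densities are within $\varepsilon$
of those of a palette construction. The proof does not use the hypergraph
regularity lemma, and the relative size of the set is at least the reciprocal of
a tower of height six in a power of $1/\varepsilon$. This gives the palette
theorem with elementary bounds. We also show that two exponentials are
necessary, already for a $3$-graph of uniform Tur\'an density zero. The same
$3$-graph has off-diagonal Ramsey number $2^{\Omega(n\log n)}$, which is the
largest order of growth known for any fixed $3$-graph.
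\end{abstract}

\section{Introduction}

A dense hypergraph can have large parts that span no edge, and most of the
conjectured extremal examples in hypergraph Tur\'an theory do. In 1982,
Erd\H{o}s and S\'os~\cite{ES} asked how the theory changes when every large
vertex set is required to be dense.

\begin{definition}
A $3$-graph $H$ on $N$ vertices is \emph{$(d,\varepsilon)$-dense} if every set
$S\subseteq V(H)$ spans at least $d\binom{|S|}{3}-\varepsilon N^3$ edges. The
\emph{uniform Tur\'an density} $\pu(F)$ is the infimum of those $d$ for which,
for some $\varepsilon>0$, all sufficiently large $(d,\varepsilon)$-dense
$3$-graphs contain $F$.
\end{definition}

Much is now known about this parameter. Glebov, Kr\'al' and Volec~\cite{GKV} and
Reiher, R\"odl and Schacht~\cite{RRSa} showed that $\pu(K_4^{(3)-})=1/4$. The
$3$-graphs of density zero were described in~\cite{RRSb}, tight cycles were
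treated in~\cite{BCKMM}, and large stars in~\cite{LW}. Very recently, Kielak,
Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Buc} settled
the main problem of the area by proving that $\pu(K_4^{(3)})=1/2$.

The general method behind these results begins with the hypergraph regularity
lemma; see Reiher's survey~\cite{Rei}. For $3$-graphs that lemma requires
wowzer-type bounds, that is, iterated towers~\cite{MS}. So the method proves
that a suitable $\varepsilon$ exists, but says almost nothing about how uniform
the host has to be. We show that the regularity lemma can be removed from the
method, and that the required uniformity is nevertheless very strong.

\subsection{Palettes}

The following constructions go back to R\"odl~\cite{Rod} and were formalized by
Reiher~\cite{Rei}.

\begin{definition}
A \emph{palette} $\cp=(\mathcal C,\mathcal A)$ consists of a finite nonempty set
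$\mathcal C$ of colors and a set $\mathcal A\subseteq\mathcal C^3$ of
\emph{admissible} triples. Its density is
$d(\cp)=|\mathcal A|/|\mathcal C|^3$. For a $3$-graph $F$ on $[n]$, let
$t(F,\cp)$ be the probability that a uniformly random coloring
$\varphi:\binom{[n]}2\to\mathcal C$ satisfies
$(\varphi(ab),\varphi(ac),\varphi(bc))\in\mathcal A$ for every edge $a<b<c$ of
$F$. A $3$-graph \emph{admits} $\cp$ if $t(F,\cp)>0$ for some copy $F$ of it on
$[n]$. For $F$ with at least one edge, $\pa(F)$ is the supremum of $d(\cp)$ over
the palettes that $F$ does not admit.
\end{definition}

Color the pairs of a large ordered set at random and keep the triples with
admissible colors. The result is $(d(\cp),o(1))$-dense with high probability,
and all its subgraphs admit $\cp$. Hence $\pu(F)\ge\pa(F)$.
Lamaison~\cite{Lam} proved that equality always holds, and both solutions of the
tetrahedron problem start from his theorem. It has been extended to families and
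to higher uniformities~\cite{KPSS,LSWZ}. Lamaison's proof uses the regularity
lemma through~\cite[Theorem 3.3]{Rei}, and then iterates Ramsey numbers of
unbounded uniformity.

Our main result shows that palette constructions occur inside every $3$-graph,
with no forbidden subgraph and no density assumption. Let $H$ be an
\emph{ordered} $3$-graph, meaning that $V(H)$ is linearly ordered, and let $F$
be a $3$-graph on $[n]$. Write $t(F,H)$ for the proportion of the tuples
$v_1<\dots<v_n$ such that $v_av_bv_c\in E(H)$ for all $abc\in E(F)$. Put
$\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there is $C$ with the following property. Let
$0<\varepsilon\le1/2$ and $K=\exp_6(\varepsilon^{-C})$, and let $H$ be an
ordered $3$-graph on $N\ge K$ vertices. Then there are a set $U\subseteq V(H)$
with $|U|\ge\max\{n,N/K\}$ and a palette $\cp$ with at most $\varepsilon^{-C}$
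colors such that
\[|t(F,H[U])-t(F,\cp)|\le\varepsilon\qquad\text{for every $3$-graph $F$ on $[n]$.}\]
\end{theorem}

By inclusion--exclusion, the induced densities are approximated as well. The
theorem is an analogue of the fact that every graph has a linear-sized
quasirandom induced subgraph~\cite{CF}, with palettes in the role of random
graphs. It implies Lamaison's theorem, with a tower whose height depends on
neither $F$ nor the error.

\begin{theorem}\label{thm:effective}
For every $3$-graph $F$ with at least one edge there is $C$ with the following
property. If $0<\eta\le1/2$ and $K=\exp_6(\eta^{-C})$, then every
$(\pa(F)+\eta,\,1/K)$-dense $3$-graph on at least $K$ vertices contains $F$.
\end{theorem}

Thus every upper bound proved for palettes, including the one for the
tetrahedron, transfers to hypergraphs with elementary bounds and without the
regularity lemma.

\subsection{Lower bounds}

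Theorem~\ref{thm:effective} involves a single fixed $3$-graph, so one might hope
for a polynomial or exponential bound. This is false even in the simplest case.

\begin{theorem}\label{thm:lower}
There is a $3$-graph $F^*$ with $\pu(F^*)=0$ such that, for every positive
integer $q$, there are arbitrarily large $F^*$-free
$(q^{-3},\,2^{-2^q})$-dense $3$-graphs.
\end{theorem}

In particular, $\exp_6$ cannot be replaced by $\exp_1$ in
Theorem~\ref{thm:effective}, or in Theorem~\ref{thm:main} when $n$ is large. We
do not determine the correct height, which lies between two and six.

The same $3$-graph is of interest in Ramsey theory. Let $r(F,n)$ be the least
$N$ such that every $F$-free $3$-graph on $N$ vertices has an independent set of
size $n$. If $\pu(F)>0$, a random palette construction gives
$r(F,n)\ge2^{\Omega(n)}$. The best lower bounds known for any fixed $F$ have the
form $2^{\Omega(n\log n)}$. They were proved for $K_4^{(3)}$ by Conlon, Fox and
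Sudakov~\cite{CFS}, for $K_4^{(3)-}$ by Fox and He~\cite{FH}, and for a wider
class, including tight cycles of length not divisible by three,
in~\cite{CFGHMSV}. For slower growth rates see~\cite{CHNP,GHL}. The examples
just named have positive uniform Tur\'an density, and it is natural to expect
that $\pu(F)=0$ forces $r(F,n)=2^{o(n)}$. It does not.

\begin{theorem}\label{thm:ramsey}
The $3$-graph $F^*$ in Theorem~\ref{thm:lower} can be chosen so that
$r(F^*,n)\ge2^{\Omega(n\log n)}$.
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:structure} outlines the proof of Theorem~\ref{thm:main} and
states its two key lemmas. Section~\ref{sec:prelim} collects the tools, and the
proof is given in Section~\ref{sec:proof}. We deduce
Theorem~\ref{thm:effective} in Section~\ref{sec:effective}, and prove
Theorems~\ref{thm:lower} and~\ref{thm:ramsey} in Section~\ref{sec:lower}.
Section~\ref{sec:remarks} discusses what remains open.

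\section{Structure of the proof}\label{sec:structure}

We pass from a $3$-graph to a palette through an intermediate object. It is a
weighted form of Reiher's reduced hypergraphs, in which all constituents are
obtained from one fixed function.

\begin{definition}
Let $\Lambda$ be a finite set of \emph{labels} and let $T:\Lambda^3\to[0,1]$. An
\emph{$M$-system} over $(\Lambda,T)$ consists of a finite probability space
$\Omega_p$ for each pair $p\in\binom{[M]}2$, and a function
$\lambda_p^i:\Omega_p\to\Lambda$ for each $i\in[M]\setminus p$. For $i<j<k$, its
\emph{constituent} is the function
\[A_{ijk}=T(\lambda_{ij}^k,\lambda_{ik}^j,\lambda_{jk}^i)
\quad\text{on}\quad\Omega_{ij}\times\Omega_{ik}\times\Omega_{jk}.\]
For a $3$-graph $F$ on $[n]$ and indices $\bi=(i_1<\dots<i_n)$, put
$t(F,\bi)=\EE\prod_{abc\in E(F)}A_{i_ai_bi_c}$, where one point is drawn
independently from each $\Omega_p$.
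\end{definition}

For disjoint vertex sets $V_1,\dots,V_n$ of $H$, let $t(F;V_1,\dots,V_n)$ be the
probability that independent uniform vertices $v_a\in V_a$ satisfy
$v_av_bv_c\in E(H)$ for all $abc\in E(F)$. The first lemma takes the place of
hypergraph regularity.

\begin{lemma}\label{lem:system}
For every $n\ge3$ there is $C$ with the following property. Let
$0<\alpha\le1/2$, $R=\lceil2/\alpha^2\rceil+2$ and $M\ge n$, and let
$W_1,\dots,W_M$ be disjoint nonempty vertex sets of a $3$-graph $H$. Then there
are sets $V_i\subseteq W_i$ with $|V_i|\ge2^{-(M/\alpha)^C}|W_i|$ and an
$M$-system with $3^R$ labels such that, for all $F$ on $[n]$ and all $\bi$,
\[|t(F;V_{i_1},\dots,V_{i_n})-t(F,\bi)|\le n^3\alpha.\]
\end{lemma}

What matters is that the estimate holds for \emph{all} $\bi$, while the number
of labels does not depend on $M$. We get this by maximizing one function, which
rewards a good approximation of $H$, penalizes the entropy of the labels with a
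much smaller weight, and penalizes small sets with a smaller weight still. Each
ingredient has a precedent. The approximation is the weak regularity lemma of
Frieze and Kannan~\cite{FK}, in the bounded form of Trevisan, Tulsiani and
Vadhan~\cite{TTV}. Entropy was used as a regularity potential by
Tao~\cite{Tao}. Working in one product of sets is the idea of Duke, Lefmann and
R\"odl~\cite{DLR}; a $3$-graph version of their lemma, with tower-type bounds,
is due to Gishboliner, Shapira and Wigderson~\cite{GSW}.

The second lemma takes the place of Lamaison's selection of colors.

\begin{lemma}\label{lem:palette}
For every $n\ge3$ there is $C$ with the following property. Let
$0<\alpha\le1/2$, $w=\lceil n^2/\alpha\rceil$ and let $R$ be a positive integer.
Consider an $M$-system with $3^R$ labels, where $M\ge\exp_5((R/\alpha)^C)$. Then
there are nonempty sets of indices $J_1<\dots<J_w$ of equal size and a palette
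$\cp$ with at most $\alpha^{-C}$ colors such that the following holds. For all
$F$ on $[n]$ and all $a_1<\dots<a_n$, if the indices $i_x\in J_{a_x}$ are
independent and uniform, then
\[\EE\,|t(F,\bi)-t(F,\cp)|\le2n^2\alpha.\]
\end{lemma}

A point of $\Omega_p$ has a different label for each third index, whereas in a
palette a pair has only one color. We use Ramsey's theorem for $4$-sets to
arrange that these labels behave like independent samples from three
distributions, according to whether the third index lies after, inside or before
$p$. The triple of distributions becomes the color. This is a finite argument in
the spirit of de Finetti's theorem for spreadable arrays; see~\cite{Kal} and,
for quantitative versions, \cite{DTV}. It needs only second moments, which is
why the height of the tower does not grow with $n$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. We write $\Ent$ for entropy and $\Inf$ for mutual
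information. Pinsker's inequality states that the joint law of $X$ and $Y$ is
within total variation distance $\sqrt{\Inf(X;Y)/2}$ of the product of their
laws. Hoeffding's inequality states that the mean of $s$ independent copies of a
$[0,1]$-valued variable differs from its expectation by more than $\alpha$ with
probability at most $2e^{-2\alpha^2s}$.

Let $\Ram_k(m;q)$ be the least $M$ such that every $q$-coloring of
$\binom{[M]}k$ has a monochromatic set of size $m$. We use the bounds of
Erd\H{o}s and Rado~\cite{ER}: for $q\ge2$ and an absolute constant $C$,
\begin{equation}\label{eq:ER}
\Ram_2(m;q)\le q^{qm}\qquad\text{and}\qquad\Ram_4(m;q)\le\exp_3((qm)^C).
\end{equation}

The next lemma says that vectors with nearly equal inner products are weakly
concentrated around their mean.

\begin{lemma}\label{lem:gram}
Let $u_1,\dots,u_r$ be unit vectors in a real inner product space, with mean
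$\bar u$. Suppose that $\langle u_i,u_j\rangle\in[c,c+1/b]\subseteq[0,1]$ for
all $i\ne j$, where $b\le r$ is a positive integer. Then for every
$J\subseteq[r]$ of size $b$ and every $g$ with $\|g\|\le1$,
\[\frac1b\sum_{i\in J}|\langle u_i-\bar u,g\rangle|\le\sqrt{6/b}.\]
\end{lemma}

\begin{proof}
Each $\langle u_i,\bar u\rangle$ lies in $[c,c+2/b]$, and so does their mean
$\|\bar u\|^2$. Therefore $|\langle u_i-\bar u,u_j-\bar u\rangle|\le4/b$ for
$i\ne j$, and $\|u_i-\bar u\|^2\le2$. For a suitable choice of signs, the sum in
the statement is at most
$\|\sum_{i\in J}\pm(u_i-\bar u)\|\le\sqrt{2b+4b}$.
\end{proof}

We also need supersaturation for palettes, with a polynomial bound that does not
depend on the number of colors.

\begin{lemma}\label{lem:supersat}
Let $F$ be a $3$-graph with $n$ vertices and at least one edge. There is $C$
such that, whenever $0<\eta\le1/2$ and $d(\cp)\ge\pa(F)+\eta$, some copy $F'$ of
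$F$ on $[n]$ satisfies $t(F',\cp)\ge\eta^C$.
\end{lemma}

\begin{proof}
Let $s=\lceil6/\eta\rceil$ and draw colors $c_1,\dots,c_s$ of $\cp$
independently and uniformly. Define a palette on $[s]$ by declaring $(x,y,z)$
admissible if $x,y,z$ are distinct and $(c_x,c_y,c_z)$ is admissible in $\cp$.
Its expected density is at least $d(\cp)-3/s\ge\pa(F)+\eta/2$. So with
probability at least $\eta/2$ its density exceeds $\pa(F)$, and then $F$ admits
it. Hence there are a copy $F'$ and a map $\psi:\binom{[n]}2\to[s]$ which
witness this with probability $\rho\ge\eta/(2\,n!\,s^{n^2})$. Let
$E\subseteq\mathcal C^s$ be the corresponding event. The three pairs of any edge
of $F'$ have distinct values of $\psi$.

Put $m_x=\max\{1,|\psi^{-1}(x)|\}$ and draw $m_x$ independent copies of each
$c_x$. Applying Jensen's inequality to one coordinate at a time, all the
$m_1\cdots m_s\le2^{n^2}$ resulting tuples lie in $E$ with probability at least
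$\rho^{m_1\cdots m_s}$. Give each pair $p$ its own copy of $c_{\psi(p)}$. This
is a uniformly random coloring, and on the above event it makes every edge of
$F'$ admissible. Thus $t(F',\cp)\ge\rho^{2^{n^2}}\ge\eta^C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $C$ denotes a constant depending only on $n$, whose value may
change between occurrences.

\subsection{From hypergraphs to systems}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
We identify $H$ with the indicator function of its edges. Let
$\psi(x)=\min\{1,\max\{0,x\}\}$ and $\Psi(x)=\int_0^x\psi$. For all real $x,y$
and for $z\in\{0,1\}$ we have
\begin{equation}\label{eq:Psi}
\Psi(x+y)\le\Psi(x)+\psi(x)y+y^2/2\qquad\text{and}\qquad zx-\Psi(x)\le1/2.
\end{equation}
Take $\Lambda=\{-1,0,1\}^R$ and
$T(\ell,\ell',\ell'')=\psi\bigl(\alpha\sum_{t=1}^R\ell_t\ell'_t\ell''_t\bigr)$.

A \emph{configuration} consists of nonempty sets $V_i\subseteq W_i$ and, for
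each triple $e=\{i<j<k\}$, a list of $r_e\le R$ triples $(f_t,g_t,h_t)$ of
$\{-1,0,1\}$-valued functions on $V_i\times V_j$, $V_i\times V_k$ and
$V_j\times V_k$, respectively. It defines an $M$-system: let
$\Omega_{ij}=V_i\times V_j$ with the uniform measure, pad the list of $e$ with
zero functions, and set $\lambda_{ij}^k=(f_t)_{t\le R}$,
$\lambda_{ik}^j=(g_t)_{t\le R}$ and $\lambda_{jk}^i=(h_t)_{t\le R}$. On
$V_i\times V_j\times V_k$ put $S_e=\alpha\sum_tf_tg_th_t$, and regard the
constituent $A_e$ as the function $\psi(S_e)$ on this product. Define
\[\sigma_e=\EE\bigl[HS_e-\Psi(S_e)\bigr]-\frac{\alpha^2r_e}4.\]
For a pair $p$ and a set $I$ of $n-2$ other indices, write
$\lambda_p^I=(\lambda_p^i)_{i\in I}$. Let
\[B=n^2R\log3,\qquad\kappa=\frac{\alpha^2}{4BM^n},\qquad
\kappa'=\frac{\kappa\alpha^2}{2B}.\]
There are finitely many configurations. Choose one that maximizes
\[\Phi=\sum_e\sigma_e-\kappa\sum_{p,I}\Ent(\lambda_p^I)+\kappa'\sum_i\log|V_i|.\]
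There are at most $M^n$ entropies in the middle term, each at most $B$, so this
term always lies in $[-\alpha^2/4,0]$.

The configuration with $V_i=W_i$ and empty lists has
$\Phi=\kappa'\sum_i\log|W_i|$. Since $\sigma_e\le1/2$ by~\eqref{eq:Psi}, our
configuration satisfies
\[\sum_i\log\frac{|W_i|}{|V_i|}\le\frac{M^3}{\kappa'}
=\frac{8B^2M^{n+3}}{\alpha^4}.\]
This gives the bound on the sizes.

\begin{claim}\label{cl:cut}
Let $e=\{i<j<k\}$. For all $[-1,1]$-valued functions $f,g,h$ on $V_i\times V_j$,
$V_i\times V_k$ and $V_j\times V_k$, we have $|\EE[(H-A_e)fgh]|\le\alpha$.
\end{claim}

\begin{proof}
If $r_e=R$, then $\sigma_e\le1/2-\alpha^2R/4\le-\alpha^2/2$. Emptying the list
would raise $\sigma_e$ to $0$ and lower the middle term by at most $\alpha^2/4$,
contrary to maximality. So $r_e<R$. If the claim fails, then by multilinearity
there are $\{-1,1\}$-valued $f,g,h$ with $\EE[(H-A_e)fgh]>\alpha$. Append them
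to the list. By~\eqref{eq:Psi}, $\sigma_e$ grows by more than
$\alpha^2-\alpha^2/2-\alpha^2/4=\alpha^2/4$. So $\Phi$ grows, again a
contradiction.
\end{proof}

\begin{claim}\label{cl:info}
Let $p=\{j<k\}$ and let $I$ be a set of $n-2$ other indices. Let $\xi$ and
$\zeta$ be functions on $V_j$ and $V_k$, each taking at most $3^{n^2R}$ values.
For independent uniform $v_j\in V_j$ and $v_k\in V_k$,
\[\Inf\bigl(\lambda_p^I(v_j,v_k);\,(\xi(v_j),\zeta(v_k))\bigr)\le\alpha^2.\]
\end{claim}

\begin{proof}
Denote the mutual information by $\iota$. Replace $V_j$ by the fiber of $\xi$
containing $v_j$, replace $V_k$ by the fiber of $\zeta$ containing $v_k$, and
restrict all the lists. This is a random configuration. The expectation of each
$\sigma_e$ is unchanged. The expectation of each entropy is a conditional
entropy, so it does not increase, and that of $\Ent(\lambda_p^I)$ drops by
$\iota$. The expectation of $\sum_i\log|V_i|$ drops by
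$\Ent(\xi)+\Ent(\zeta)\le2B$. Maximality gives $\kappa\iota\le2\kappa'B$, that
is, $\iota\le\alpha^2$.
\end{proof}

Now fix $F$ and $\bi$, and draw independent uniform vertices $v_i\in V_i$ for
the indices $i$ in $\bi$. The quantity $t(F;V_{i_1},\dots,V_{i_n})$ is the
expectation of a product of values of $H$, one for each edge of $F$. Replace
these factors by the corresponding $A_e$, one at a time. When the vertices
outside $e$ are fixed, every other factor is a $[0,1]$-valued function of at
most two of the vertices indexed by $e$. By Claim~\ref{cl:cut}, each replacement
changes the expectation by at most $\alpha$.

The product now depends only on the labels at the points $(v_j,v_k)$. For one
pair $p=\{j<k\}$ at a time, evaluate the labels of $p$ at a new independent
point of $\Omega_p$ instead. To bound the effect, let $I$ consist of the other
indices in $\bi$, and condition on their vertices and on the new points
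introduced so far. The product is then a $[0,1]$-valued function of three
things: $\lambda_p^I(v_j,v_k)$, a list $\xi(v_j)$ of at most $n^2$ labels
depending only on $v_j$, and a similar list $\zeta(v_k)$. The replacement makes
the first independent of the other two, and preserves its law. By
Claim~\ref{cl:info} and Pinsker's inequality, the expectation changes by at most
$\alpha$.

After these at most $\binom n3+\binom n2\le n^3$ replacements, the expectation
is $t(F,\bi)$.
\end{proof}

\subsection{From systems to palettes}

\begin{proof}[Proof of Lemma~\ref{lem:palette}]
Let $L=3^R$ and set
\[b=\left\lceil\frac{6n^2L^{2n}}{\alpha^2}\right\rceil,\qquad
s=\left\lceil\frac{\log(2(4L^2)^n)}{\alpha^2}\right\rceil,\qquad
m_2=\Ram_2(bw;L^{3ns}),\]
and $m_1=(b+1)(m_2+1)$. The numbers $b$, $w$ and $L^{3ns}$ are at most
$\exp_1((R/\alpha)^C)$. By~\eqref{eq:ER}, $m_1\le\exp_2((R/\alpha)^C)$, and so
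we may assume that $M\ge\Ram_4(m_1;b^3)$.

\medskip\noindent\emph{Step 1: defining the colors.}
Consider the functions $\Omega_p\to\RR^\Lambda$ with the inner product
$\langle f,g\rangle=\EE_\omega[f(\omega)\cdot g(\omega)]$. Let $u_p^i(\omega)$
be the standard basis vector indexed by $\lambda_p^i(\omega)$. The $u_p^i$ are
unit vectors with nonnegative inner products. Divide $[0,1]$ into $b$ intervals
of equal length, and color each $4$-set $i<j<k<l$ by the intervals containing
\[\langle u_{ij}^k,u_{ij}^l\rangle,\qquad\langle u_{il}^j,u_{il}^k\rangle,
\qquad\langle u_{kl}^i,u_{kl}^j\rangle.\]
Let $I_1$ be a monochromatic set of size $m_1$. Let $I_2$ consist of its
elements of ranks $b+1,2(b+1),\dots,m_2(b+1)$.

For a pair $p\subseteq I_2$, let $I_p^1$, $I_p^2$ and $I_p^3$ be the sets of
elements of $I_1$ lying after, between and before the two elements of $p$. Each
has size at least $b$. If $i\in I_p^\tau$, then $\lambda_p^i$ is the $\tau$-th
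argument of $T$ in the constituent of $p\cup\{i\}$. Let $\theta_p^\tau$ be the
mean of the vectors $u_p^i$ with $i\in I_p^\tau$. By the choice of $I_1$,
Lemma~\ref{lem:gram} applies to these vectors.

Each $\theta_p^\tau(\omega)$ is a probability distribution on $\Lambda$. Call a
triple $\theta=(\theta^1,\theta^2,\theta^3)$ of such distributions a
\emph{color}, and let $\rho_p$ be the law of the color
$(\theta_p^1(\omega),\theta_p^2(\omega),\theta_p^3(\omega))$.

\medskip\noindent\emph{Step 2: making the laws agree.}
A \emph{slice of position $\tau$} is a function $\Lambda\to[0,1]$ obtained from
$T$ by fixing the two arguments other than the $\tau$-th. A \emph{test} is a
function of a color of the form
\[\theta\longmapsto\prod_{x=1}^{y}\EE_{\ell\sim\theta^{\tau_x}}\phi_x(\ell),\]
where $0\le y\le n$ and $\phi_x$ is a slice of position $\tau_x$. There are at
most $(3L^2+1)^n\le(4L^2)^n$ tests. For each of them fix such a representation.

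Draw $\theta\sim\rho_p$, and then an array
$(\ell_x^\tau)_{x\in[n],\tau\in[3]}\in\Lambda^{3n}$ with independent entries
$\ell_x^\tau\sim\theta^\tau$. The mean of a test under $\rho_p$ equals the
expectation of $\prod_x\phi_x(\ell_x^{\tau_x})$. By Hoeffding's inequality and
the choice of $s$, there is a list of $s$ arrays whose average of this product
is within $\alpha$ of the expectation, for all tests at once. Assign such a list
to $p$. There are $L^{3ns}$ possible lists, so there is a set $J\subseteq I_2$
of size $bw$ in which all pairs have the same list. Let $\rho$ be the law
$\rho_p$ of one of these pairs. Then
\begin{equation}\label{eq:tests}
\text{for all pairs $p\subseteq J$, the means of any test under $\rho_p$ and
$\rho$ differ by at most $2\alpha$.}
\end{equation}
Split $J$ into consecutive blocks $J_1<\dots<J_w$ of size $b$.

\medskip\noindent\emph{Step 3: counting.}
Fix $F$ and $a_1<\dots<a_n$, and choose $\bi$ as in the statement. For a pair
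$p$ of chosen indices, consider two ways of generating labels $\ell_p^i$, where
$i$ runs over the other $n-2$ chosen indices. Both begin by drawing
$\omega\in\Omega_p$. In the first, $\ell_p^i=\lambda_p^i(\omega)$. In the
second, the labels are then drawn independently, with
$\ell_p^i\sim\theta_p^\tau(\omega)$ for $i\in I_p^\tau$.

We claim that the total variation distance between the two laws has expectation
at most $\alpha$ over the choice of $\bi$. Fix one of the $L^{n-2}$ possible
outcomes. Changing one label at a time, the difference between its two
probabilities is a sum of $n-2$ terms of the form
$\langle u_p^i-\theta_p^\tau,g\rangle$. Here $g$ is a basis vector of
$\RR^\Lambda$ times a $[0,1]$-valued function of $\omega$, and it is determined
by the chosen indices other than $i$. Given those indices, $i$ is uniform in a
block of size $b$ contained in $I_p^\tau$. By Lemma~\ref{lem:gram}, each term
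has expected absolute value at most $\sqrt{6/b}$. The claim follows, since
$nL^n\sqrt{6/b}\le\alpha$.

Now $t(F,\bi)$ is the expectation of the product of
$T(\ell_{ij}^k,\ell_{ik}^j,\ell_{jk}^i)$ over the index triples $i<j<k$ that
correspond to edges of $F$. In it, the labels of different pairs are
independent and are generated in the first way. Switch all pairs to the second
way. The absolute change is at most $\binom n2\alpha$ on average over $\bi$.

The labels of $p$ are now sampled from a color with law $\rho_p$. Replace
$\rho_p$ by $\rho$, one pair at a time. Given the labels of all other pairs, the
expectation of the product is a number in $[0,1]$ times the mean of a test.
By~\eqref{eq:tests}, each replacement costs at most $2\alpha$.

For three colors, let $\overline T(\theta,\theta',\theta'')$ be the expectation
of $T$ at independent samples from the first distribution of $\theta$, the
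second of $\theta'$ and the third of $\theta''$. Each label occurs in at most
one factor, so we have arrived at
\[t(F,\rho):=\EE\prod_{xyz\in E(F)}
\overline T(\theta_{xy},\theta_{xz},\theta_{yz}),\]
where $x<y<z$ and the colors of the pairs are independent with law $\rho$. Thus
\begin{equation}\label{eq:weighted}
\EE\,|t(F,\bi)-t(F,\rho)|\le3\tbinom n2\alpha.
\end{equation}

\medskip\noindent\emph{Step 4: sampling a palette.}
Let $s'=\lceil n^42^{n^3}/\alpha^2\rceil$ and draw
$\theta_1,\dots,\theta_{s'}$ independently from $\rho$. Define $\cp$ on $[s']$
by making each $(x,y,z)$ admissible independently with probability
$\overline T(\theta_x,\theta_y,\theta_z)$. Two independent random colorings
$\binom{[n]}2\to[s']$ use $2\binom n2$ distinct elements with probability at
least $1-n^4/s'$. Any two such colorings make all edges of $F$ admissible
independently, each with probability $t(F,\rho)$. Hence
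$\EE\,(t(F,\cp)-t(F,\rho))^2\le n^4/s'$. By Markov's inequality and a union
bound, some $\cp$ satisfies $|t(F,\cp)-t(F,\rho)|\le\alpha$ for all $F$ on
$[n]$. Together with~\eqref{eq:weighted}, this proves the lemma.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\varepsilon/(2n^3)$, let $R$ be as in Lemma~\ref{lem:system}, and
let $M\le\exp_5(\varepsilon^{-C})$ be large enough for Lemma~\ref{lem:palette}.
Apply Lemma~\ref{lem:system} to intervals $W_1<\dots<W_M$ of $V(H)$ of size
$\lfloor N/M\rfloor$. The resulting sets have
\[u:=\min_i|V_i|\ge2^{-(M/\alpha)^C}\lfloor N/M\rfloor
\ge N/\exp_6(\varepsilon^{-C}).\]
By taking the constant in the theorem larger, we may also assume that
$u>3n2^{n^3}M^n/\alpha^2$.

Choose uniformly random subsets $V_i'\subseteq V_i$ of size $u$, independently.
Fix $F$ and $\bi$. Two independent uniform elements of
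$V'_{i_1}\times\dots\times V'_{i_n}$ are disjoint with probability at least
$1-n/u$. Conditioned on this, they form a uniformly random disjoint pair from
$V_{i_1}\times\dots\times V_{i_n}$, whose law is within total variation distance
$n/u$ of that of an independent pair. Therefore
\[\EE\bigl(t(F;V'_{i_1},\dots,V'_{i_n})-t(F;V_{i_1},\dots,V_{i_n})\bigr)^2
\le3n/u.\]
So the sets $V_i'$ can be fixed to make this difference at most $\alpha$ in
absolute value for all $F$ and $\bi$.

Apply Lemma~\ref{lem:palette} to the system, obtaining $J_1,\dots,J_w$ and
$\cp$. Put $U_a=\bigcup_{i\in J_a}V_i'$ and $U=U_1\cup\dots\cup U_w$. The sets
$U_a$ have equal sizes, and $|U|\ge u$. A random $n$-subset of $U$ has two
vertices in the same $U_a$ with probability at most $n^2/w\le\alpha$. Given that
it meets $U_{a_1},\dots,U_{a_n}$, it is obtained by choosing independent uniform
indices $i_x\in J_{a_x}$ and then independent uniform vertices of the sets
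$V'_{i_x}$. Adding up the errors,
\[|t(F,H[U])-t(F,\cp)|\le\alpha+\alpha+n^3\alpha+2n^2\alpha\le\varepsilon.
\qedhere\]
\end{proof}

\section{The palette theorem with elementary bounds}\label{sec:effective}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Let $n=|V(F)|$, let $C_1$ be the constant of Lemma~\ref{lem:supersat}, and put
$\varepsilon=\min\{\eta/4,\frac12(\eta/2)^{C_1}\}$. Let $K_0$ be the number
given by Theorem~\ref{thm:main} for $n$ and $\varepsilon$. For large enough $C$
we have $K=\exp_6(\eta^{-C})\ge108K_0^3/\eta$.

Let $H$ be $(\pa(F)+\eta,1/K)$-dense on $N\ge K$ vertices. Order it arbitrarily,
and take $U$ and $\cp$ from Theorem~\ref{thm:main}. Since
$\binom{|U|}3\ge|U|^3/27$, the edge density of $H[U]$ is at least
\[\pa(F)+\eta-27K_0^3/K\ge\pa(F)+3\eta/4.\]
This density is the average of $t(F_e,H[U])$ over the $3$-graphs $F_e$ on $[n]$
with exactly one edge, and $t(F_e,\cp)=d(\cp)$ for each of them. Hence
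$d(\cp)\ge\pa(F)+\eta/2$. By Lemma~\ref{lem:supersat}, some copy $F'$ of $F$ has
$t(F',\cp)\ge2\varepsilon$. So $t(F',H[U])\ge\varepsilon>0$, and $H$ contains
$F$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our constructions combine random colorings of pairs, as in~\cite{CFS,FH}, with
the binary strings of the stepping-up method~\cite{EHR}. The use of a sparse
linear hypergraph to force a structured set of strings follows~\cite{CFGHMSV}.
Lamaison~\cite{Lam} used the same device for permutations.

\subsection{The forbidden hypergraph}

Order $\{0,1\}^\ell$ lexicographically, and for $x\ne y$ let
$\delta(x,y)\in[\ell]$ be the first coordinate in which they differ. For $x<y<z$
we have
\begin{equation}\label{eq:delta}
\delta(x,y)\ne\delta(y,z)\qquad\text{and}\qquad
\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
\end{equation}
A \emph{comb} is a strictly increasing or strictly decreasing sequence
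$x_1,\dots,x_r$ for which the numbers $\delta_i=\delta(x_i,x_{i+1})$ are
strictly increasing. In a comb, $\delta(x_i,x_j)=\delta_i$ for all $i<j$, so
every subsequence is again a comb. Given $f:[m]\to\{0,1\}^\ell$, call a set
$u_1<\dots<u_r$ \emph{good} if $f$ is constant on it, or if the sequence
$f(u_1),\dots,f(u_r)$ or its reverse is a comb.

\begin{lemma}\label{lem:linear}
For every $r\ge3$ there is an $r$-graph $\mathcal L$ on some set $[m]$, in which
any two edges share at most one vertex, such that for every $\ell$ and every
$f:[m]\to\{0,1\}^\ell$ some edge of $\mathcal L$ is good.
\end{lemma}

\begin{proof}
Apply Ramsey's theorem first to pairs $u<v$, comparing $f(u)$ with $f(v)$. If
$f$ is strictly monotone on the resulting set, apply it next to triples $u<v<w$,
comparing $\delta(f(u),f(v))$ with $\delta(f(v),f(w))$. This shows that there is
$r_0$, depending only on $r$, such that every $r_0$-set contains a good $r$-set.
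So for $m\ge r_0$, the proportion of good $r$-sets is at least
$c=1/\binom{r_0}r$.

By~\eqref{eq:delta}, the family of good sets is determined by two orderings with
ties: that of the $m$ strings $f(u)$, and that of the values of $\delta$ at
consecutive strings in the image of $f$. So at most $m^{2m}$ families occur, as
$\ell$ and $f$ vary.

Let $m$ be large and choose $\lceil m^{3/2}\rceil$ edges in turn, each uniformly
among the $r$-sets meeting every earlier edge in at most one vertex. At each
step a proportion $O_r(m^{-1/2})<c/2$ of the $r$-sets is excluded. A given
family is therefore missed with probability at most $(1-c/2)^{m^{3/2}}$, which
is less than $m^{-2m}$.
\end{proof}

Let $Q$ be the $3$-graph on $[5]$ with edges $124$, $134$, $135$ and $235$, and
let $Q'$ be its image under $i\mapsto6-i$. Let $F_0$ be the $3$-graph on $[37]$
consisting of
\begin{itemize}
\item the complete tripartite $3$-graph with parts $\{1,\dots,9\}$,
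$\{10,\dots,18\}$ and $\{19,\dots,27\}$, and
\item order-preserving copies of $Q$ on $\{28,\dots,32\}$ and of $Q'$ on
$\{33,\dots,37\}$.
\end{itemize}
Take $\mathcal L$ from Lemma~\ref{lem:linear} with $r=37$, and obtain $F^*$ by
placing an order-preserving copy of $F_0$ on each edge of $\mathcal L$.

In an edge $a<b<c$, say that $ab$, $ac$ and $bc$ have positions $1$, $2$ and
$3$. No pair has two different positions in $Q$: the pairs $12,13,23$ have
position $1$, the pairs $14,15,25$ have position $2$, and the pairs $24,34,35$
have position $3$. The same property holds for $Q'$ by symmetry, and clearly for
the tripartite part. Different copies of $F_0$ share no pair, so it holds for
$F^*$. Coloring pairs according to their positions shows that $F^*$ admits every
palette with an admissible triple. Thus $\pa(F^*)=0$, and $\pu(F^*)=0$ by
Theorem~\ref{thm:effective} (or by~\cite{RRSb}).

\subsection{Two exponentials are necessary}

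\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=2^q$ and $X=\{0,1\}^\ell$. Identify $[\ell]$ with $\{0,1\}^q$, and for
distinct $\delta,\delta'\in[\ell]$ let $\Delta(\delta,\delta')\in[q]$ be the
first digit in which they differ. No three elements of $[\ell]$ have the same
value of $\Delta$ on all three pairs. By~\eqref{eq:delta}, $\delta$ takes
exactly two values on the pairs of three distinct strings. Define the
\emph{class} of the triple of strings to be $\Delta$ of these two values.

Take $N$ vertices, where $N$ is a large multiple of $|X|$, and assign each
string of $X$ to $N/|X|$ of them. Color the pairs of vertices independently and
uniformly from $[q]$. A triple of vertices is an edge of $H$ if its strings are
distinct and each of its three pairs is colored with their class.

At most $N^3/(2|X|)$ triples have a repeated string. So the expected number of
edges in a set $S$ is at least $q^{-3}\binom{|S|}3-N^3/(2|X|)$. Recoloring one
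pair changes this number by at most $N$. By the bounded differences inequality,
it falls more than $N^3/(2|X|)$ below its expectation with probability at most
$e^{-N^2/|X|^2}$. A union bound over the $2^N$ sets shows that $H$ is
$(q^{-3},1/|X|)$-dense with high probability, and $|X|=2^{2^q}$.

Suppose that $H$ contains $F^*$, and let $f$ send each vertex of $F^*$ to its
string. Some edge of $\mathcal L$ is good. The map $f$ is not constant on it,
because the strings of an edge of $H$ are distinct. Using $Q$ or $Q'$, according
to the direction of the comb, we find five vertices whose strings form a comb
$x_1,\dots,x_5$ and on which $124$, $134$, $135$ and $235$ are edges of $H$.
Consecutive edges in this list share a pair, so all four have the same class.
But these classes include $\Delta(\delta_1,\delta_2)$,
$\Delta(\delta_1,\delta_3)$ and $\Delta(\delta_2,\delta_3)$, which are not all
equal.
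\end{proof}

\subsection{Ramsey numbers}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $n$ be large, and put $\ell=\lfloor(n\log_2n)/2200\rfloor$ and
$h=\lceil\ell^{2/3}\rceil$. Then $\ell\ge n$ and $h\le n^{3/4}$.

There is a $K_{9,9}$-free graph $G$ on $[\ell]\times[\ell]$ with an edge between
any two disjoint sets of size $h$. Indeed, in the random graph with edge
probability $\ell^{-1/2}$, the expected number of copies of $K_{9,9}$ is at most
$\ell^{36-81/2}$. The expected number of pairs of disjoint $h$-sets with no edge
between them is at most $\ell^{4h}e^{-h^2/\sqrt\ell}$. Both tend to zero.

We define $H$ on $\{0,1\}^\ell$. Call $z$ an \emph{apex} of the triple
$\{x,y,z\}$ if $x$ and $y$ lie on the same side of $z$ and
$\delta(z,x)\ne\delta(z,y)$. By~\eqref{eq:delta}, every triple has exactly one
apex. For each \emph{ordered} pair $(z,x)$ of distinct strings, choose
$\varphi(z,x)\in[\ell]$ independently and uniformly, and set
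\[g_z(x)=(\delta(z,x),\varphi(z,x))\in V(G).\]
A triple $\{x,y,z\}$ with apex $z$ is an edge of $H$ if $g_z(x)g_z(y)\in E(G)$.

First, $H$ is $F^*$-free. Otherwise, by Lemma~\ref{lem:linear}, it contains a
complete tripartite $3$-graph with parts of size $9$ whose vertices form a comb.
Let $z$ be the last vertex of this comb. The other $26$ vertices lie on one side
of $z$ and have distinct values of $\delta(z,\cdot)$. So $g_z$ is injective on
them, and $z$ is the apex of every triple that it forms with two of them. Thus
$g_z$ maps the two parts not containing $z$ onto a $K_{9,9}$ in $G$, a
contradiction.

Now fix a set $S$ of $n$ strings. It has at least $n^3/7$ triples, and each
vertex is the apex of at most $n^2/2$ of them. So at least $n/7$ vertices
$z\in S$ are each the apex of at least $n^2/14$ triples of $S$. Fix such a $z$.
At least half of its triples lie on one side of $z$. Splitting the possible
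values of $\delta(z,\cdot)$ randomly into two classes, we find sets
$S_1,S_2\subseteq S$ on that side which have no value of $\delta(z,\cdot)$ in
common and satisfy $|S_1||S_2|\ge n^2/56$. In particular, both have size at
least $n/56$. These sets are chosen independently of $\varphi$.

If $S$ is independent, then $g_z(S_1)$ and $g_z(S_2)$ are disjoint sets with no
edge of $G$ between them. So $\varphi(z,\cdot)$ takes fewer than $h$ values on
$S_1$ or on $S_2$. This has probability at most
\[2\ell^h(h/\ell)^{n/56}\le2\ell^hn^{-n/224}\le n^{-n/300}.\]
These events are independent for different $z$. Hence $S$ is independent with
probability at most $n^{-n^2/2100}$. There are at most
$2^{\ell n}\le n^{n^2/2200}$ choices of $S$, so for some $\varphi$ none of them
is independent. We conclude that $r(F^*,n)>2^\ell$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Of the six exponentials in Theorem~\ref{thm:main}, two come from equalizing the
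laws $\rho_p$, three from Ramsey's theorem for $4$-sets, and one from
Lemma~\ref{lem:system}. The coloring of $4$-sets records inner products and is
far from arbitrary, so it may be possible to save some of them. Moreover,
Theorem~\ref{thm:effective} needs only a lower bound on one subgraph density,
which is much less than Theorem~\ref{thm:main} provides.

\begin{question}
Does Theorem~\ref{thm:effective} hold with $K=\exp_2(\eta^{-C})$?
\end{question}

By Theorem~\ref{thm:lower}, such a bound would be optimal up to the value of
$C$.

Theorem~\ref{thm:main} treats all $3$-graphs on $[n]$ at once and respects a
given order on the host. The proof of Theorem~\ref{thm:effective} therefore
applies equally to finite forbidden families and to ordered $3$-graphs. It uses
uniformity three in an essential way: after Lemma~\ref{lem:system}, the labels
of different pairs are independent. We do not know whether the palette theorem
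for $k$-graphs~\cite{LSWZ} holds with a tower whose height depends only on $k$.

Finally, a positive uniform Tur\'an density forces $r(F,n)\ge2^{\Omega(n)}$, and
Theorem~\ref{thm:ramsey} shows that the converse fails. In our construction the
rule for an edge depends on the binary tree formed by its vertices as well as on
the colors of its pairs. It would be interesting to know whether constructions
of this kind account for all $3$-graphs with $r(F,n)\ge2^{\Omega(n)}$.

\end{document}
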